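\documentclass[10pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\newcommand{\ma}{\mathrm{MA}_{\aleph_1}}
\newcommand{\oone}{{\omega_1}}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathcal R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\two}{\{0,1\}}
\newcommand{\bv}[1]{\bigl\|#1\bigr\|}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{On Kat\v etov's problem in random extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
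We prove that after uncountably many random reals are added to any model of $\ma$, no first countable compact space contains an S-space or an L-space, and every compact space with a hereditarily normal square is metrizable. This completes the random real approach to Kat\v etov's problem. It shows that a positive answer is consistent with $2^{\aleph_0}<2^{\aleph_1}$, and with an extension of Lebesgue measure to all sets of reals. First countability cannot be waived even at one point: a single random real always adds a compact S-space with only one point of uncountable character.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{S-space} is a regular Hausdorff space which is hereditarily separable but not hereditarily Lindel\"of, and an \emph{L-space} is one which is hereditarily Lindel\"of but not hereditarily separable. A sequence $(x_\alpha:\alpha<\oone)$ of points is \emph{right separated} if
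\begin{enumerate}[(i)]
\item $x_\alpha\notin\overline{\{x_\beta:\beta>\alpha\}}$ for all $\alpha$,
\end{enumerate}
and it is \emph{left separated} if
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item $x_\alpha\notin\overline{\{x_\beta:\beta<\alpha\}}$ for all $\alpha$.
\end{enumerate}
A space contains a sequence of the first kind exactly when it is not hereditarily Lindel\"of, and one of the second kind exactly when it is not hereditarily separable. An uncountable discrete space is neither Lindel\"of nor separable. Hence a space contains no S-space and no L-space provided that all such sequences in it are \emph{$\sigma$-discrete}, i.e.\ are unions of countably many discrete subspaces. Szentmikl\'ossy~\cite{Sz} proved from $\ma$ that compact spaces of countable tightness contain no S-spaces or L-spaces. Conclusions of $\sigma$-discreteness go back to Balogh~\cite{Ba}. (Compact spaces are Hausdorff throughout.)

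These notions are closely tied to a metrization problem from 1948, which arose from the following fact.

\begin{lem}[Kat\v etov]\label{l:kat}
If $X$ is compact and $X^2$ is hereditarily normal, then $X$ is perfectly normal. In particular $X$ is hereditarily Lindel\"of and first countable.
\end{lem}
\begin{proof}
See~\cite{Ka}.
\end{proof}

By \v Sne\u\i der's theorem a compact space with a $G_\delta$ diagonal is metrizable. Kat\v etov used this to show that a compact space with a hereditarily normal cube is metrizable, and he asked about the statement
\begin{equation}
\text{every compact space with a hereditarily normal square is metrizable.}\tag{K}
\end{equation}
Gruenhage and Nyikos~\cite{GN} refuted (K) from the Continuum Hypothesis, and also from the existence of an uncountable Q-set, hence from $\ma$. They showed in addition that when there are no uncountable Q-sets, for instance when $2^{\aleph_0}<2^{\aleph_1}$, the square of any counterexample contains an S-space or an L-space. That square is compact and first countable. Thus (K) holds in any model which keeps Szentmikl\'ossy's conclusion for first countable compacta and has no uncountable Q-sets.

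Random forcing over a model of $\ma$ is a natural candidate. Uncountably many random reals leave no uncountable Q-sets, while Laver~\cite{La} showed that Souslin's Hypothesis survives. Todor\v cevi\'c~\cite{To} carried out one half of this plan by proving that there are no compact L-spaces in such an extension. The other half met an obstacle when Moore~\cite{Mo} constructed a compact S-space from uncountably many random reals. His space is not first countable, so it does not decide~(K).

Two other approaches were pursued. Eisworth, Nyikos and Shelah~\cite{ENS} obtained a model of $2^{\aleph_0}<2^{\aleph_1}$ without locally compact first countable S-spaces, which left L-spaces to be dealt with. Larson and Todor\v cevi\'c~\cite{LT} proved the consistency of (K) by forcing with a Souslin tree over a model of a fragment of Martin's Axiom. Their model satisfies $2^{\aleph_0}=2^{\aleph_1}$. To our knowledge, the question left by~\cite{To} and~\cite{Mo} has remained open.

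\begin{question}
Assume $\ma$. Do uncountably many random reals force that there is no first countable compact S-space? Do they force \textup{(K)}?
\end{question}

The answer to both parts is yes. Let $\R_\theta$ denote the measure algebra of $\two^\theta$.

\begin{thmA}
Assume $\ma$, and let $\theta$ be an uncountable cardinal. Then $\R_\theta$ forces the following.
\begin{enumerate}[\upshape(a)]
\item Every right separated or left separated $\oone$-sequence in a first countable compact space is $\sigma$-discrete. In particular, no first countable compact space contains an S-space or an L-space.
\item Every compact space with a hereditarily normal square is metrizable.
\end{enumerate}
\end{thmA}

The new part of (a) is the right separated case. The left separated case is essentially known from~\cite{To} and~\cite{Mo}, and we include it because the same argument covers it. As $\theta$ is arbitrary, (K) can now be combined with a number of classical hypotheses.

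\begin{cor}
Statements \textup{(a)} and \textup{(b)} of Theorem~A are jointly consistent with each of the following:
\begin{enumerate}[\upshape(1)]
\item $2^{\aleph_0}<2^{\aleph_1}$, relative to $\mathrm{ZFC}$;
\item Lebesgue measure extends to a measure on all sets of reals, relative to a measurable cardinal;
\item all normal Moore spaces are metrizable, relative to a strongly compact cardinal.
\end{enumerate}
\end{cor}
\begin{proof}
First force $\ma$ with a ccc poset of size $2^{\aleph_1}$. This preserves measurable and strongly compact cardinals. Then force with $\R_\theta$. For (1) take $\theta=\beth_\oone$. Since $\theta^{\aleph_0}=\theta$, the continuum becomes $\theta$, which has cofinality $\oone$, and so $2^{\aleph_0}<2^{\aleph_1}$ by K\"onig's theorem. For (2) take $\theta$ measurable and apply Solovay's theorem~\cite{So}. For (3) take $\theta$ strongly compact. Then the Product Measure Extension Axiom holds by a theorem of Kunen, and it implies (3) by a theorem of Nyikos (see~\cite{Fl}).
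\end{proof}

Our second result shows how little room there is in Theorem~A. It needs no hypothesis on the ground model, and it reduces the number of random reals used for a compact S-space to one.

\begin{thmB}
$\R_\omega$ forces that there is a compact S-space in which every point but one has countable character.
\end{thmB}

\noindent An extension by $\R_\theta$ is an extension of an intermediate model by one random real, so such a space is present in all the models of Theorem~A.

The idea behind both theorems comes from Hirschorn's work~\cite{Hi} on Hausdorff's gap condition. There a name for an $\oone$-sequence is studied through the ground model array of probabilities attached to its pairs. A bound on this array which is uniform in both indices constrains every uncountable subsequence in the extension, and arrays with prescribed bounds are produced by a ccc poset of finite conditions in the ground model. For Theorem~B we build a name for a space obeying a uniform tail bound of his type. For Theorem~A we show that, under $\ma$, a uniform bound is the only possible obstruction to $\sigma$-discreteness. The poset used for this follows the pattern of~\cite{La}, \cite{To} and~\cite{Hs}. The main new step is to take weak limits of the named points. In the right separated case this turns a uniform bound into a Radon measure in the extension which is not determined by countably many integrals. A theorem of Plebanek~\cite{Pl} rules out such measures on first countable compacta.

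\begin{remark}
Theorem~A(b) fails for $\theta=\omega$. One random real preserves $\ma$ for $\sigma$-linked posets (see~\cite{Ro}), so the extension has an uncountable Q-set and~\cite{GN} applies. Thus over a model of $\ma$, the algebra $\R_\theta$ forces (K) if and only if $\theta$ is uncountable.
\end{remark}

\section{Separated sequences}

\subsection{Measure theoretic criterion}

Let $(\R,\mu)$ be a probability algebra. We identify $\R$-names for real numbers with random variables, and write $\E$ for expectation. Suppose it is forced that $\dot x_\alpha$ $(\alpha<\oone)$ are points of a space $\dot X$, and that $\dot f_\alpha:\dot X\to[0,1]$ are continuous with $\dot f_\alpha(\dot x_\alpha)=1$. In the ground model put
\begin{equation}\label{e:d}
d(\alpha,\beta)=\E\bigl(\dot f_\alpha(\dot x_\beta)+\dot f_\beta(\dot x_\alpha)\bigr)\quad\text{for }\alpha<\beta<\oone.
\end{equation}

\begin{defn}\label{d:bound}
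A \emph{uniform bound} for $d$ consists of $n\ge1$, $\varepsilon>0$ and $n$-element sets $F_\xi\subseteq\oone$ $(\xi<\oone)$ such that for all $\xi<\eta$ we have $\max F_\xi<\min F_\eta$ and
\begin{equation}\label{e:bound}
\sum_{\alpha\in F_\xi}\sum_{\beta\in F_\eta}d(\alpha,\beta)\ge\varepsilon.
\end{equation}
\end{defn}

\begin{lem}\label{l:crit}
Assume $\ma$. If $d$ has no uniform bound, then with probability one $\{\dot x_\alpha:\alpha<\oone\}$ is $\sigma$-discrete.
\end{lem}
\begin{proof}
Fix $k\in\N$. Let $\Q_k$ consist of the finite sets $p\subseteq\oone$ such that
\begin{equation}\label{e:cond}
\sum_{\alpha\in p\cap\beta}d(\alpha,\beta)<2^{-k}\quad\text{for all }\beta\in p,
\end{equation}
ordered by reverse inclusion. We check that $\Q_k$ is ccc. Any uncountable set of conditions contains a $\Delta$-system $p_\xi=F\cup F_\xi$ $(\xi<\oone)$, where the $F_\xi$ have a common size $n\ge1$, lie above the root $F$, and satisfy $\max F_\xi<\min F_\eta$ for $\xi<\eta$. We may also assume that for one $\varepsilon>0$, all the sums in~\eqref{e:cond} for these conditions are at most $2^{-k}-\varepsilon$. By hypothesis \eqref{e:bound} fails for some $\xi<\eta$. On passing to $p_\xi\cup p_\eta$, the sum at each $\beta\in p_\xi$ is unchanged, and the sum at each $\beta\in F_\eta$ grows by less than $\varepsilon$. So $p_\xi\cup p_\eta$ is a condition.

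By $\ma$ the finite support product of countably many copies of $\Q_k$ is ccc. Singletons belong to $\Q_k$, so for each $\beta$ it is dense to have $\beta$ in some coordinate. Applying $\ma$ again, we get sets $Y_{k,m}$ $(m\in\N)$ which cover $\oone$ and satisfy
\begin{equation}\label{e:Y}
\sum_{\alpha\in Y_{k,m}\cap\beta}d(\alpha,\beta)\le2^{-k}\quad\text{for all }\beta\in Y_{k,m}.
\end{equation}

In the extension let
\[
D_{k,m}=\bigl\{\beta\in Y_{k,m}: f_\alpha(x_\beta)+f_\beta(x_\alpha)<\tfrac12\text{ for all }\alpha\in Y_{k,m}\cap\beta\bigr\}.
\]
For distinct $\alpha,\beta\in D_{k,m}$ we have $f_\beta(x_\alpha)<\frac12$, whereas $f_\beta(x_\beta)=1$. Hence $\{x_\beta:\beta\in D_{k,m}\}$ is discrete. By~\eqref{e:Y} and Markov's inequality,
\[
\mu\bigl(\bv{\beta\notin\dot D_{k,m}}\bigr)\le2^{1-k}\quad\text{for all }\beta\in Y_{k,m}.
\]
Since $k$ is arbitrary, each $\beta$ is forced to lie in $\bigcup_{k,m}\dot D_{k,m}$.
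\end{proof}

\subsection{Notation}\label{s:not}

Let $\dot X$ be an $\R$-name for a nonempty compact space. Let $\C$ be the set of all names $\dot f$ for continuous real functions on $\dot X$ such that $|\dot f|\le m$ is forced for some $m\in\N$. Names which are forced to be equal are identified. For $\dot f\in\C$, both $\min\dot f$ and $\max\dot f$ are bounded random variables. Let $\M$ be the set of all additive maps $T:\C\to L^2(\mu)$ such that
\begin{equation}\label{e:M}
\min\dot f\le T(\dot f)\le\max\dot f\quad\text{for all }\dot f\in\C.
\end{equation}
We give $\M$ the topology of pointwise convergence with respect to the weak topology of $L^2(\mu)$. The order intervals in~\eqref{e:M} are bounded, closed and convex, hence weakly compact, and additivity is a closed condition. So $\M$ is compact. It is also convex, and it contains the map $\dot f\mapsto\dot f(\dot x)$ for every name $\dot x$ for a point of $\dot X$.

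Each $T\in\M$ determines a name $\dot\nu_T$ for a Radon probability measure on $\dot X$ with
\begin{equation}\label{e:nu}
\Bigl\|\int\dot f\,d\dot\nu_T=T(\dot f)\Bigr\|=1\quad\text{for all }\dot f\in\C.
\end{equation}
Indeed, let $G$ be generic. Every member of $C(X)$ in $V[G]$ is $\dot f^G$ for some $\dot f\in\C$. Applying~\eqref{e:M} to differences shows that $\dot f^G\mapsto T(\dot f)^G$ is well defined and norm continuous. This map is additive, hence linear, and by~\eqref{e:M} it is positive and sends $1$ to $1$. The Riesz representation theorem gives the measure.

\subsection{Radon measures in the extension}

The next lemma collects three well known properties of random extensions. See~\cite{Ku} for the basic facts about names which are used in the proof.

\begin{lem}\label{l:ext}
Assume $\ma$ and let $\theta$ be uncountable. Then $\R_\theta$ forces the following.
\begin{enumerate}[\upshape(a)]
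\item Some subset of $\two^\N$ of size $\aleph_1$ meets every Borel set of positive measure.
\item If $\nu$ is a Radon probability measure on a compact space, and $H_\alpha$ $(\alpha<\oone)$ are compact sets of positive measure, then some point lies in uncountably many $H_\alpha$.
\item No separable, first countable, normal space has an uncountable closed discrete subspace.
\end{enumerate}
\end{lem}
\begin{proof}
Let $r\in\two^\theta$ be the generic point. Recall that each condition, and each name for a real, is supported by a countable subset of $\theta$.

(a) Read off $\aleph_1$ reals from $r$, using disjoint countably infinite sets of coordinates. A name for a Borel set of positive measure has a countable support $J$. Conditionally on $r\restriction J$, infinitely many of our reals are independent and uniformly distributed. So with probability one the Borel set contains one of them.

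(b) We first show that in the extension $\two^\oone$ is not covered by $\aleph_1$ null sets. It suffices to consider Baire null sets. Given names $\dot N_\alpha$ $(\alpha<\oone)$ for such sets, there are Baire null sets $N_\alpha\subseteq\two^\theta\times\two^\oone$ in the ground model such that $\dot N_\alpha$ is forced to be the section of $N_\alpha$ at $r$. In the ground model $\two^\oone$ is not covered by $\aleph_1$ null sets, by $\ma$ for the poset of compact sets of positive measure. By Fubini's theorem there is therefore a $z\in\two^\oone$ such that $\{s:(s,z)\in N_\alpha\}$ is null for every $\alpha$. This $z$ is forced to avoid every $\dot N_\alpha$.

Now work in the extension. Countably many translates of a Baire set of positive measure cover almost all of $\two^\oone$, so no such set is covered by $\aleph_1$ null sets. By Maharam's theorem, the measure algebra generated by the classes of the $H_\alpha$ embeds in that of $\two^\oone$. Let $A_\alpha$ be Baire sets representing their images, and let $A$ be a Baire set representing $\bigwedge_{\gamma<\oone}\bigvee_{\alpha\ge\gamma}[A_\alpha]$. By the ccc, $A$ has positive measure. For each $\gamma$ choose a countable $I_\gamma\subseteq\oone\setminus\gamma$ such that $A\setminus\bigcup_{\alpha\in I_\gamma}A_\alpha$ is null. Pick $z\in A$ outside these null sets, and outside every null finite intersection of the $A_\alpha$. Then $\{\alpha:z\in A_\alpha\}$ is uncountable, and the corresponding $H_\alpha$ have the finite intersection property. By compactness they have a common point.

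(c) Suppose that in the extension $Z$ is normal, $\{e_n:n\in\N\}$ is dense in $Z$, the distinct points $z_\alpha$ $(\alpha<\oone)$ form a closed discrete set, and $(U_{\alpha,k}:k\in\N)$ is an open base at $z_\alpha$. Put $a_{\alpha,k}=\{n:e_n\in U_{\alpha,k}\}$. In the ground model choose names for these sets, countable supports $J_\alpha$ for $(\dot a_{\alpha,k}:k\in\N)$, and distinct $\gamma_\alpha\in\theta\setminus J_\alpha$.

By normality there are disjoint open sets $W_0,W_1$ with $z_\alpha\in W_{r(\gamma_\alpha)}$ for all $\alpha$. Letting $a=\{n:e_n\in W_1\}$, we have for all $\alpha$ that
\begin{equation}\label{e:code}
r(\gamma_\alpha)=1\quad\text{iff}\quad a_{\alpha,k}\subseteq a\text{ for some }k.
\end{equation}
Take a name $\dot a$ and a condition $b$ forcing this, both supported by a countable set $J$, and choose $\alpha$ with $\gamma_\alpha\notin J$. The bit $r(\gamma_\alpha)$ is independent of the coordinates in $J\cup J_\alpha$, which determine both $b$ and the right side of~\eqref{e:code}. So~\eqref{e:code} has conditional probability $\frac12$ given $b$, a contradiction.
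\end{proof}

Plebanek~\cite{Pl} proved it consistent that all Radon measures on first countable compacta are uniformly regular. The following is his theorem in the form we need. We give a proof to make clear that it applies in our models.

\begin{lem}[Plebanek]\label{l:ple}
Suppose that statements \textup{(a)} and \textup{(b)} of Lemma~\ref{l:ext} hold. Let $\nu$ be a Radon probability measure on a first countable compact space $X$. Then there are continuous $g_k:X\to[-1,1]$ $(k\in\N)$ such that $\nu$ is the only Radon probability measure $\nu'$ on $X$ with $\int g_k\,d\nu'=\int g_k\,d\nu$ for all $k$.
\end{lem}
\begin{proof}
For each $x\in X$ fix a continuous $u_x:X\to[0,1]$ which vanishes only at $x$. We shall choose an increasing sequence of countable sets $\G_\alpha\subseteq C(X)$ $(\alpha<\oone)$. Write $\pi_\alpha:X\to\mathbb R^{\G_\alpha}$ for the evaluation map. For $f\in C(X)$ and $\varepsilon>0$ let
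\[
S_\alpha(f,\varepsilon)=\bigl\{x\in X: f(y)-f(z)\ge\varepsilon\text{ for some }y,z\in\pi_\alpha^{-1}(\pi_\alpha(x))\bigr\}.
\]
This set is compact, is a union of fibres of $\pi_\alpha$, and decreases as $\alpha$ increases. We first arrange that
\begin{equation}\label{e:null}
\text{for all $f$ and $\varepsilon$ there is an $\alpha$ with }\nu\bigl(S_\alpha(f,\varepsilon)\bigr)=0.
\end{equation}

Let $\A$ be the measure algebra of $\nu$. Given $\G_\alpha$, let $\A_\alpha\subseteq\A$ consist of the classes of the $\pi_\alpha$-preimages of Borel sets. It is separable, so it embeds in the measure algebra of $\two^\N$. For each $s\in\two^\N$, the elements of $\A_\alpha$ whose image has density one at $s$ form a proper filter. By (a) and the Lebesgue density theorem, $\aleph_1$ of these filters cover $\A_\alpha\setminus\{0\}$. For each of them, choose by compactness a point lying in every closed subset of $X$ whose class belongs to the filter. Let $P_\alpha$ be the set of chosen points. Since $|P_\alpha|\le\aleph_1$, the usual bookkeeping lets us choose the sequence so that
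\[
u_x\in\bigcup_{\beta<\oone}\G_\beta\quad\text{for all }x\in\bigcup_{\alpha<\oone}P_\alpha.
\]
Given $f$ and $\varepsilon$, the class of $S_\beta(f,\varepsilon)$ is constant for $\beta$ from some $\alpha$ on, and this class belongs to $\A_\alpha$. If it were nonzero, some $x\in P_\alpha$ would lie in $S_\beta(f,\varepsilon)$ for all $\beta\ge\alpha$. This is impossible, because the $\pi_\beta$-fibre of $x$ is $\{x\}$ once $u_x\in\G_\beta$. So~\eqref{e:null} holds.

We claim that for some $\alpha$, no other Radon probability measure has the same $\pi_\alpha$-image as $\nu$. The lemma then follows from the Stone--Weierstrass theorem, on taking the $g_k$ to be suitable nonzero multiples of the monomials in members of $\G_\alpha$.

Suppose instead that for every $\alpha$ some $\nu_\alpha\ne\nu$ has the same $\pi_\alpha$-image as $\nu$. There is then a Radon probability measure $\lambda_\alpha$ on the compact set
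\[
R_\alpha=\{(x,y)\in X^2:\pi_\alpha(x)=\pi_\alpha(y)\}
\]
with marginals $\nu$ and $\nu_\alpha$. To see this, let $f,g\in C(X)$ satisfy $f(x)+g(y)\ge0$ on $R_\alpha$. The fibrewise minima of $f$ and $g$ are lower semicontinuous functions on $\pi_\alpha[X]$ with a nonnegative sum. Integrating them against the common image measure gives $\int f\,d\nu+\int g\,d\nu_\alpha\ge0$. So this expression defines a positive unital functional on the subspace of $C(R_\alpha)$ formed by the functions $f(x)+g(y)$, and the Hahn--Banach theorem yields $\lambda_\alpha$.

As $\nu_\alpha\ne\nu$, the diagonal does not carry $\lambda_\alpha$. Choose a compact subset of $\supp\lambda_\alpha$ which misses the diagonal and has positive measure, and let $H_\alpha$ be its first projection. Then $\nu(H_\alpha)>0$. By (b) some $x$ lies in uncountably many $H_\alpha$. For each such $\alpha$ there is a $y_\alpha\ne x$ with $(x,y_\alpha)\in\supp\lambda_\alpha$. Fix $\varepsilon>0$ such that $u_x(y_\alpha)>\varepsilon$ for uncountably many of them. For these $\alpha$, the set
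\[
\{(x',y')\in R_\alpha:u_x(y')-u_x(x')>\varepsilon\}
\]
is an open neighbourhood of $(x,y_\alpha)$ in $R_\alpha$, and so has positive $\lambda_\alpha$-measure. It is contained in $S_\alpha(u_x,\varepsilon)\times X$. Thus $\nu(S_\alpha(u_x,\varepsilon))>0$ for unboundedly many $\alpha$, and hence for all $\alpha$. This contradicts~\eqref{e:null}.
\end{proof}

\subsection{Proof of Theorem A}

Assume $\ma$ and let $\R=\R_\theta$ with $\theta$ uncountable. Every nonzero principal ideal of $\R$, with the normalized measure, is isomorphic to $\R$. So to prove (a) we may suppose it is forced that $\dot X$ is a first countable compact space containing a sequence $(\dot x_\alpha:\alpha<\oone)$, which is either forced to be right separated or forced to be left separated. Replacing $\dot X$ by a closed subspace, we may also suppose that the sequence is dense. By Urysohn's lemma there are names for continuous functions $\dot f_\alpha:\dot X\to[0,1]$ with $\dot f_\alpha(\dot x_\alpha)=1$ such that, in the two cases respectively,
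\begin{align}
\dot f_\alpha(\dot x_\beta)&=0\quad\text{for all }\alpha<\beta,\label{e:right}\\
\dot f_\beta(\dot x_\alpha)&=0\quad\text{for all }\alpha<\beta.\label{e:left}
\end{align}
Define $d$ by~\eqref{e:d}. Part (a) follows from Lemma~\ref{l:crit} and the next lemma.

\begin{lem}\label{l:main}
The array $d$ has no uniform bound.
\end{lem}
\begin{proof}
Suppose that $n$, $\varepsilon$ and $F_\xi$ $(\xi<\oone)$ form a uniform bound. In the notation of \S\ref{s:not}, define $T_\xi\in\M$ and $\dot h_\xi\in\C$ by
\[
T_\xi(\dot f)=\frac1n\sum_{\alpha\in F_\xi}\dot f(\dot x_\alpha),\qquad
\dot h_\xi=\sum_{\alpha\in F_\xi}\dot f_\alpha.
\]
Then~\eqref{e:bound} says that
\begin{equation}\label{e:T}
\E\bigl(T_\eta(\dot h_\xi)\bigr)+\E\bigl(T_\xi(\dot h_\eta)\bigr)\ge\frac\varepsilon n\quad\text{for all }\xi<\eta.
\end{equation}
Since $\M$ is compact, we can pick
\[
T\in\bigcap_{\zeta<\oone}\overline{\{T_\xi:\xi\ge\zeta\}}.
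\]
Note that $S\mapsto\E(S(\dot f))$ is continuous on $\M$ for each $\dot f\in\C$.

\smallskip
\emph{Case 1: \eqref{e:right} holds.} Here $T_\eta(\dot h_\xi)=0$ whenever $\xi<\eta$, and therefore
\begin{equation}\label{e:zero}
T(\dot h_\xi)=0\quad\text{for all }\xi.
\end{equation}
By Lemmas~\ref{l:ext} and~\ref{l:ple} there are $\dot g_k\in\C$ $(k\in\N)$ which are forced to satisfy the conclusion of Lemma~\ref{l:ple} for $\dot\nu_T$. Let $\mathcal H$ be the Hilbert sum of countably many copies of $L^2(\mu)$, with its weak topology, and define $\Phi:\M\to\mathcal H$ by
\[
\Phi(S)=\bigl(2^{-k}S(\dot g_k):k\in\N\bigr).
\]
This map is continuous, because it is continuous in each coordinate and $|S(\dot g_k)|\le1$. Hence $\Phi(T)$ is in the closure of $\{\Phi(T_\xi):\xi<\oone\}$. By Kaplansky's theorem the weak topology of a Banach space has countable tightness. So there is an $\eta<\oone$ such that $\Phi(T)$ is in the closure of $\{\Phi(T_\xi):\xi<\eta\}$. By compactness of $\M$,
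\[
\Phi(T)=\Phi(T')\quad\text{for some }T'\in\overline{\{T_\xi:\xi<\eta\}}.
\]
By~\eqref{e:nu} it is forced that each $\dot g_k$ has the same integral for $\dot\nu_{T'}$ as for $\dot\nu_T$. The two measures are therefore forced to be equal, and~\eqref{e:nu} gives $T'=T$. But~\eqref{e:T} says that $\E(T_\xi(\dot h_\eta))\ge\varepsilon/n$ for all $\xi<\eta$. It follows that $\E(T(\dot h_\eta))\ge\varepsilon/n$, contrary to~\eqref{e:zero}.

\smallskip
\emph{Case 2: \eqref{e:left} holds.} Here $T_\xi(\dot h_\eta)=0$ whenever $\xi<\eta$. So~\eqref{e:T} and the choice of $T$ give $\E(T(\dot h_\xi))\ge\varepsilon/n$ for all $\xi$. In particular each $\bv{T(\dot h_\xi)>0}$ is nonzero. By the ccc some condition forces that $\int\dot h_\xi\,d\dot\nu_T>0$ for uncountably many $\xi$.

Work in an extension below that condition. For each such $\xi$, the set $\{h_\xi>0\}$ contains a compact set of positive measure. By Lemma~\ref{l:ext}(b) there is an $x\in X$ with $h_\xi(x)>0$ for uncountably many $\xi$, and hence with $f_\beta(x)>0$ for uncountably many $\beta$. On the other hand, $X$ is first countable and the sequence is dense, so $x\in\overline{\{x_\alpha:\alpha<\gamma\}}$ for some $\gamma<\oone$. Then~\eqref{e:left} gives $f_\beta(x)=0$ for all $\beta\ge\gamma$, a contradiction.
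\end{proof}

Part (b) now follows by the argument of Gruenhage and Nyikos. In the extension, let $X$ be compact with $X^2$ hereditarily normal. By Lemma~\ref{l:kat}, $X$ is first countable and hereditarily Lindel\"of. By (a) it is not an L-space, so it is separable.

Suppose that $X$ is not metrizable. Then its diagonal is not a $G_\delta$, so $X^2$ is not hereditarily Lindel\"of and contains a right separated $\oone$-sequence. Since $X^2$ is compact and first countable, (a) provides an uncountable discrete $D\subseteq X^2$. A discrete subspace is open in its closure, so
\[
Z=X^2\setminus(\overline D\setminus D)
\]
is open in $X^2$. Thus $Z$ is separable and first countable, and it is normal by hypothesis. But $D$ is closed and discrete in $Z$, which contradicts Lemma~\ref{l:ext}(c). This proves Theorem~A. \qed

\section{Construction}

\subsection{A space with a uniform tail bound}

In this section $\R=\R_\omega$ and the ground model is arbitrary. The space is built level by level, in the manner of Ostaszewski~\cite{Os} and Moore~\cite{Mo}. The same random real is used at every level. What makes this possible is the bound~\eqref{e:tail} below, which is modelled on the one in~\cite{Hi}.

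Fix independent random variables $r(n)$ $(n\in\N)$, where $r(n)$ takes each value $j<n$ with probability $2^{-j-1}$ and the value $n$ with probability $2^{-n}$. Thus
\begin{equation}\label{e:r}
r(n)\le n\quad\text{and}\quad\mu\bigl(\bv{r(n)>j}\bigr)\le2^{-j-1}.
\end{equation}
By independence, on each infinite ground model subset of $\N$ the function $r$ is forced to take every value infinitely often. For each $0<\delta<\oone$ fix, in the ground model, a nondecreasing sequence $(\delta_n:n\in\N)$ of ordinals below $\delta$. It is to be cofinal when $\delta$ is a limit, and constantly $\gamma$ when $\delta=\gamma+1$. For $\alpha<\delta$ let $n(\alpha,\delta)$ be the least $n$ with $\alpha\le\delta_n$.

Put $X_\delta=\delta\times\N$. By recursion on $\delta<\oone$ we define names for a locally compact Hausdorff topology on $X_{\delta+1}$, in which the earlier spaces are open subspaces, and for a map $p_\delta:X_{\delta+1}\to\N$ with compact open fibres. We require that $p_\delta(\delta,j)=j$ and that
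\begin{equation}\label{e:tail}
\mu\bigl(\bv{p_\delta(\alpha,i)>j}\bigr)\le2^{-j}\quad\text{for all }\alpha\le\delta\text{ and }i\le j.
\end{equation}

Let $X_1$ be discrete. Suppose that $\delta>0$ and that the earlier stages are done. Give $X_\delta=\bigcup_{\gamma<\delta}X_{\gamma+1}$ the union topology. The sets
\[
B_n=\{x\in X_{\delta_n+1}:p_{\delta_n}(x)\le n+1\}
\]
are compact and open in $X_\delta$. By~\eqref{e:tail} for $\delta_n$,
\begin{equation}\label{e:B}
\mu\bigl(\bv{(\alpha,i)\notin B_n}\bigr)\le2^{-n-1}\quad\text{whenever }\alpha<\delta\text{ and }n\ge\max\{n(\alpha,\delta),i\}.
\end{equation}
So with probability one the $B_n$ cover $X_\delta$. Let $N_\delta(x)$ be the least $n$ with $x\in B_n$. The fibres of $N_\delta$ partition $X_\delta$ into compact open sets, and $N_\delta(\alpha,i)\ge n(\alpha,\delta)$. Define
\[
p_\delta(x)=r\bigl(N_\delta(x)\bigr)\quad\text{for }x\in X_\delta,
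\]
and take the sets $p_\delta^{-1}(j)\setminus(B_0\cup\dots\cup B_n)$ $(n\in\N)$ as a neighbourhood base at $(\delta,j)$. Then each $p_\delta^{-1}(j)$ is compact Hausdorff, $X_{\delta+1}$ is the topological sum of these sets, and $X_\delta$ is an open subspace.

We verify~\eqref{e:tail}. It is trivial for $\alpha=\delta$. Let $x=(\alpha,i)$ with $\alpha<\delta$, let $j\ge i$, and put $m=\max\{n(\alpha,\delta),j\}$. If $p_\delta(x)>j$ then $N_\delta(x)>j$ by~\eqref{e:r}, and so $N_\delta(x)\ge m$. Hence either $N_\delta(x)=m$ and $r(m)>j$, or else $x\notin B_m$. By~\eqref{e:r} and~\eqref{e:B} each alternative has probability at most $2^{-j-1}$. This completes the recursion.

Let $X=\oone\times\N$ with the union topology. It is locally compact, Hausdorff and first countable. It is not Lindel\"of, as the countable open sets $X_\delta$ show.

\begin{remark}
Let $\dot x_\alpha=(\alpha,0)$ and let $\dot f_\alpha$ be the characteristic function of $p_\alpha^{-1}\{0,1\}$. Then~\eqref{e:tail} gives $d(\alpha,\beta)\ge\frac12$ for all $\alpha<\beta$. So the tail bound yields a uniform bound in the sense of Definition~\ref{d:bound}.
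\end{remark}

\subsection{Proof of Theorem B}

\begin{lem}\label{l:dense}
In the ground model, let $i\in\N$ and let $(\alpha_k:k\in\N)$ be a strictly increasing sequence with supremum $\delta<\oone$. Then it is forced that every point of $X\setminus X_\delta$ is an accumulation point of $\{(\alpha_k,i):k\in\N\}$.
\end{lem}
\begin{proof}
Consider first the points $(\delta,j)$. Passing to a subsequence, we may assume that the numbers $n_k=n(\alpha_k,\delta)$ are strictly increasing and at least $i$. By~\eqref{e:B}, the probability that $N_\delta(\alpha_k,i)\ne n_k$ is at most $2^{-n_k-1}$. By the Borel--Cantelli lemma it is forced that $N_\delta(\alpha_k,i)=n_k$ for all but finitely many $k$. It is also forced that $r(n_k)=j$ for infinitely many $k$. Along those $k$ the points $(\alpha_k,i)$ converge to $(\delta,j)$.

The set $A$ of accumulation points is closed, and we have shown that it contains the level $\{\delta\}\times\N$. We show by induction that it contains all higher levels. If $A$ contains level $\gamma$ then it contains level $\gamma+1$, because $N_{\gamma+1}(\gamma,n+1)=n$ for all $n$, and $r$ takes every value infinitely often. At a limit $\gamma>\delta$, apply the first paragraph to a ground model sequence in the interval $[\delta,\gamma)$ which increases to $\gamma$.
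\end{proof}

We now show that $X$ is forced to be hereditarily separable. Suppose that $b$ forces $\dot Z$ to be an uncountable subset of $X$. For some $i$, the condition
\[
b_\alpha=b\wedge\bv{(\alpha,i)\in\dot Z}
\]
is nonzero for uncountably many $\alpha$. The algebra $\R$ is separable in the metric $\mu(a\mathbin{\triangle}a')$. So one of these nonzero conditions, say $c$, has the property that each ball around it contains $b_\alpha$ for uncountably many $\alpha$. Choose $\alpha_0<\alpha_1<\cdots$ with $\mu(c\mathbin{\triangle}b_{\alpha_k})<2^{-k}$, and let $\delta=\sup_k\alpha_k$.

By the Borel--Cantelli lemma, $c$ forces that $(\alpha_k,i)\in\dot Z$ for all but finitely many $k$. By Lemma~\ref{l:dense}, $c$ then forces that the countable set $\dot Z\cap X_\delta$ is dense in $\dot Z$. Since $c\le b$, this proves that $X$ is hereditarily separable.

The one-point compactification of $X$ is therefore hereditarily separable and not hereditarily Lindel\"of, and it is first countable at every point of $X$. This proves Theorem~B. \qed

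\end{document}
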